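\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Immersions of Poincar\'e complexes]{Immersions of Poincar\'e complexes\\
and the failure of the bound $2n-\alpha(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the immersion conjecture, proved by R.~Cohen for smooth manifolds,
is false for Poincar\'e complexes. There is a finite Poincar\'e complex $X$ of
dimension $5$ which does not immerse in $S^8$, and $X\times\RP^2$ does not
immerse in $S^{11}$. The obstruction measures how Haefliger's smoothing class
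changes under a homotopy equivalence. We also determine exactly which
$5$-dimensional Poincar\'e complexes immerse in $S^8$.
\end{abstract}

\maketitle

\section{Introduction, notation, and the main results}
Let $G(k)$ be the monoid of homotopy equivalences of $S^{k-1}$, and let $G$ be
its stabilization. A Poincar\'e complex $X$ has a Spivak normal fibration
$\nu_X:X\to BG$. Poincar\'e complexes will be connected and without boundary,
and (co)homology has coefficients in $\Z/2$ unless others are shown.

\begin{defn}
An $n$-dimensional Poincar\'e complex $X$ \emph{immerses in} $S^{n+k}$ if $\nu_X$
lifts to $BG(k)$.
\end{defn}

This terminology is justified by Klein's version of the Smale--Hirsch theorem
(\cite{klein}), which relates such lifts to Poincar\'e immersions. In particular,
the normal fibration of a Poincar\'e immersion provides a lift.

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Massey
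(\cite{massey}) proved that the normal Stiefel--Whitney classes of a closed
$n$-manifold vanish above degree $n-\alpha(n)$. Completing a program of Brown and
Peterson (\cite{bp}), Cohen (\cite{cohen}) proved the immersion conjecture: every
closed smooth $n$-manifold, $n>1$, immerses in $\R^{2n-\alpha(n)}$. Massey's
argument uses only Poincar\'e duality, and Whitney's bound $2n-1$ holds for
Poincar\'e complexes (\cite{klein}). This leaves the question, open as far as we
know, whether every $n$-dimensional Poincar\'e complex immerses in
$S^{2n-\alpha(n)}$. The answer is negative.

\vskip 8pt
\noindent{\bf Theorem A.} {\it There is a finite Poincar\'e complex $X$ of
dimension $5$ such that
\begin{itemize}
\item[{\rm (a)}] $X$ does not immerse in $S^8$,
\item[{\rm (b)}] $X\times\RP^2$ does not immerse in $S^{11}$.
\end{itemize}
Thus the bound $2n-\alpha(n)$ fails for Poincar\'e complexes when $n=5$ and
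when $n=7$.}
\vskip 8pt

In dimension $5$ we can decide every case. Let $e\in H^3(BG)$ be the class of
Gitler and Stasheff (\cite{gs}), the first obstruction to lifting to $BO$. We
use the same letters $e$ and $w_i$ for characteristic classes of the Spivak
fibration.

\vskip 8pt
\noindent{\bf Theorem B.} {\it A Poincar\'e complex $Y$ of dimension $5$ immerses
in $S^8$ if and only if
\[ Sq^2e+w_1^2e=0\in H^5(Y). \tag{1.1}\]
This condition holds if $Y$ is orientable, and also if $Y$ is a topological
manifold.}
\vskip 8pt

\noindent{\it Remark 1.2.} The dimension $5$ is the least possible. For $n=2,4$
the proposed bound is Whitney's. For $n=3$ the Spivak fibration comes from a
vector bundle (\cite{land}). This bundle has $w_2=0$, and so it is stably a line
bundle.
\vskip 8pt

Our obstruction concerns immersions of $(2k-1)$-dimensional complexes in
codimension $k$. The only integers $n\geq 4$ with $n\geq 2(n-\alpha(n))-1$ are
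$5$ and $7$, so Theorem A covers all dimensions in which it can affect the bound.
We do not decide whether the bound holds for Poincar\'e complexes of large
dimension, or for all topological manifolds.

The ingredients have the following sources. The class $c_k$ of \S2 is Haefliger's
first obstruction to smoothing in codimension $k$ (\cite{haefliger}; for
$4$-manifolds in $\R^7$ see \cite{bh}). The exotic characteristic classes of
spherical fibrations were computed by Milgram (\cite{milgram}), and \S3 uses the
Pontryagin squares in $H_*(SG)$ which occur in his work. The complex $X$ is a
simple instance of the patch spaces of Jones (\cite{jones}). The vanishing of the
$E_8$-obstruction on a non-orientable $4$-manifold was exploited by Cappell and
Shaneson (\cite{cs2}).

The paper has four more sections. In \S2 we obtain an obstruction $d_k$ to
immersing a smooth cobordism whose ends have been identified by a homotopy
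equivalence. In \S3 we calculate the parts of $d_3$ and $d_4$ that we need.
Theorems A and B are proved in \S4 and \S5, respectively.

\section{An obstruction to destabilizing the Spivak fibration}
Write $F_k=G(k)/O(k)$, and let $\eta,\nu$ be the usual Hopf elements. We recall
that $G/O$ is simply connected and that its homotopy groups in degrees
$2,\dots,6$ are $\Z/2,\,0,\,\Z,\,0,\,\Z/2$. The first and last are generated by
$\eta^2$ and $\nu^2$.

\begin{lemma}\label{homotopy}
{\rm (a)} The pair $(G/O,F_3)$ is $3$-connected and $\pi_4(G/O,F_3)\cong\Z$.
Composition with $\eta$ is an isomorphism $\pi_2F_3\to\pi_3F_3$.

{\rm (b)} The pair $(G/O,F_4)$ is $5$-connected, and
$\pi_6(G/O)\to\pi_6(G/O,F_4)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $SF(m)$ be the monoid of based degree one self-maps of $S^m$. Evaluation at a
point gives $F_{m+1}\simeq SF(m)/SO(m)$. For $m=2$ this is the universal cover of
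$SF(2)$. Its second and third homotopy groups are $\pi_4S^2$ and $\pi_5S^2$, of
order two, generated by $\eta^2$ and $\eta^3$. Further,
$\pi_4(G/O,F_3)=\pi_4(G;O,G(3))$ is the group of smooth knots $S^3\subset S^6$,
which is infinite cyclic (\cite{haefliger}). This proves (a).

For $m=3$ we use the homomorphism $J:\pi_iSO(3)\to\pi_{i+3}S^3$ and the tables in
\cite{toda}. It is an isomorphism for $i=1,4,5$, and a surjection $\Z\to\Z/12$ for
$i=3$. Also $\pi_5S^3=\Z/2$ and $\pi_9S^3=\Z/3$. Hence $\pi_2F_4=\Z/2$ is generated
by $\eta^2$, we have $\pi_3F_4=\pi_5F_4=0$ and $\pi_4F_4=12\,\pi_3SO(3)$, and
$\pi_6F_4$ has odd order. Since $\pi_3SO(3)$ has index two in $\pi_3SO$ and
$\pi_4(G/O)=24\,\pi_3SO$, part (b) follows.
\end{proof}

From now on $k=3$ or $4$. Consider the homotopy pullback
\[ Y_k=BO\times_{BG}BG(k). \]
A map to $Y_k$ consists of a stable vector bundle, an $S^{k-1}$-fibration, and a
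stable fibre homotopy equivalence between them. Whitney sum gives an action
$\mu:G/O\times Y_k\to Y_k$ over $BG(k)$, which we write as
$(g,\zeta)\mapsto g\cdot\zeta$.

The natural map $BO(k)\to Y_k$ lies over $BG(k)$ and is $F_k\to G/O$ on fibres.
By Lemma \ref{homotopy} and the relative Serre spectral sequence,
\[ H^i(Y_k,BO(k))=0\quad(i<2k-2),\qquad H^{2k-2}(Y_k,BO(k))=\Z/2. \tag{2.1}\]
Let $c_k$ denote the generator and also its image in $H^{2k-2}(Y_k)$.

The class $\mu^*c_k+1\times c_k$ lies in
$\widetilde H^*(G/O)\otimes H^{\leq 2k-4}(Y_k)$. In these degrees
$H^*(Y_k)\cong H^*(BO(k))$. We may therefore regard this class as an element
\[ d_k\in\widetilde H^*(G/O)\otimes(\Z/2)[w_1,\dots,w_k] \]
of degree $2k-2$. For $g:A\to G/O$ and a stable vector bundle $\xi$ over $A$,
substitution gives $d_k(g,\xi)\in H^{2k-2}(A)$. By construction, if
$\zeta:A\to Y_k$ has underlying stable vector bundle $\xi$, then
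\[ (g\cdot\zeta)^*c_k=\zeta^*c_k+d_k(g,\xi). \tag{2.2}\]
The last term does not depend on the $S^{k-1}$-fibration in $\zeta$.

\begin{lemma}\label{vanish}
Let $\xi$ be a vector bundle of rank $k$ over a finite complex $A$, and let $u$
be a fibre homotopy self-equivalence of its sphere bundle. Let
$\bar u:A\to G\to G/O$ be given by the stable class of $u$. Then
$d_k(\bar u,\xi)=0$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the composite $A\to BO(k)\to Y_k$. Then $\zeta^*c_k=0$. The triple
$\bar u\cdot\zeta$ differs from $\zeta$ only in its stable equivalence, which has
been composed with the stabilization of $u$. Thus $u$ is an isomorphism between
the two triples, and (2.2) gives the result.
\end{proof}

Now let $Z$ be a compact connected smooth manifold of dimension $2k-1$ with
$\partial Z=M'\sqcup M$, and let $f:M'\to M$ be a homotopy equivalence. Identifying
each $x\in M'$ with $f(x)$ gives a space $Z_f$. By the gluing theorem for
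Poincar\'e pairs (\cite[\S2]{wall1}), it has the homotopy type of a finite
Poincar\'e complex of dimension $2k-1$. Let $g:M\to G/O$ be the normal invariant of
$f$. This is the difference between the vector bundle reductions of the Spivak
fibration of $M$ provided by $M'$ and by $M$.

\begin{proposition}\label{glue}
If $Z_f$ immerses in $S^{3k-1}$, then $\langle d_k(g,\nu_M),[M]\rangle=0$.
\end{proposition}
\begin{proof}
Let $\rho$ be the degree one stable homotopy class of the Thom space of the
Spivak fibration of $Z_f$. By uniqueness of Spivak fibrations for pairs, the
pullback of this fibration to $Z$ is identified with the normal bundle of $Z$, in
such a way that $\rho$ induces the Pontryagin--Thom class of $(Z,\partial Z)$.
Taking boundaries, we see that the resulting equivalence
$\nu_{M'}\simeq f^*\nu_M$ matches the Pontryagin--Thom classes of $M'$ and $M$ up to
sign. The sign is realized by a reflection. Hence the two vector bundle
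reductions over $M$ differ by $g$.

A lift of the Spivak fibration to $BG(k)$ therefore gives a map $\zeta:Z\to Y_k$
with $\zeta|_{M'}\simeq(g\cdot\zeta|_M)\circ f$. By (2.2),
\[ 0=\langle\zeta^*c_k,[\partial Z]\rangle
=\langle(g\cdot\zeta|_M)^*c_k+(\zeta|_M)^*c_k,[M]\rangle
=\langle d_k(g,\nu_M),[M]\rangle. \qedhere\]
\end{proof}

\section{The calculation of the classes $d_3$ and $d_4$}
Let $\epsilon_k\in H^{2k-2}(G/O)$ be the term of $d_k$ which involves no
Stiefel--Whitney class. It is the image of the generator of
$H^{2k-2}(G/O,F_k)$, so it spans the kernel of
$H^{2k-2}(G/O)\to H^{2k-2}(F_k)$. Let $\kappa$ be the generator of $H^2(G/O)$.

\begin{lemma}\label{d3}
There are $b,c\in\Z/2$ such that
$d_3=\kappa^2+b\,w_1Sq^1\kappa+c\,w_1^2\kappa$.
\end{lemma}
\begin{proof}
Since $\pi_3(G/O)=0$, the map $\kappa:G/O\to K(\Z/2,2)$ is $4$-connected. Thus
$H^3(G/O)$ is spanned by the non-zero class $Sq^1\kappa$, and $\kappa^2\neq0$.
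By Lemma \ref{homotopy}(a), the first $k$-invariant of $F_3$ is the non-zero
element $\iota^2\in H^4(K(\Z/2,2))$. So $\kappa^2$ vanishes on $F_3$, and
$\epsilon_3=\kappa^2$. It follows that
\[ d_3=\kappa^2+a\,w_2\kappa+b\,w_1Sq^1\kappa+c\,w_1^2\kappa \]
for some $a,b,c$.

Restrict to the part of $Y_3$ over the simply connected space $BSG(3)$. This part
is preserved by the action of $G/O$. On it $c_3$ is the reduction of an integral
class, because $\pi_4(G/O,F_3)\cong\Z$. Therefore on $G/O\times BSO(3)$ we have
\[ 0=Sq^1d_3=a\,(w_3\kappa+w_2Sq^1\kappa), \]
and $a=0$.
\end{proof}

To pass to $d_4$ we shall apply Lemma \ref{vanish} to an explicit family of
self-equivalences. A line $\ell$ in a Euclidean space $V$ has two unit vectors.
The Pontryagin--Thom construction on these two points is a based map
$S^V\to S^V$ of degree $2$. Subtracting $2$ and stabilizing gives
$t:\RP^\infty\to Q_0S^0$. Let $\beta_i$ generate $H_i(\RP^\infty)$ and put
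$y_i=t_*\beta_i$. Write $*$ for the Pontryagin product coming from the loop sum,
and let
\[ z_i\in H_{2i}(G/O) \]
be the image of $y_i*y_i$ under $Q_0S^0\xrightarrow{+1}SG\to G/O$. Let $L$ be the
Hopf line bundle over a real projective space, and let $x=w_1(L)$.

\begin{lemma}\label{test}
For $m=2,3$ there are a closed $2m$-manifold $A_m$, a map $p:A_m\to\RP^2$, and a
fibre homotopy self-equivalence $u$ of the sphere bundle of $\R^m\oplus p^*L$,
such that
\[ (\bar u,p)_*[A_m]=z_m\times\beta_0+z_{m-1}\times\beta_2
\in H_{2m}(G/O\times\RP^2). \tag{3.1}\]
\end{lemma}
\begin{proof}
Put $V=\R^{m-1}\oplus L$ over $\RP^2$, and let $A_m=P(V)\times_{\RP^2}P(V)$. The
sphere bundle of $V\oplus\R$ is the fibrewise one-point compactification $S^V$.
We can add and subtract fibrewise based self-maps of $S^V$ using the first,
trivial, coordinate. At $(\ell_1,\ell_2)\in A_m$ put
\[ u=1+t(\ell_1)+t(\ell_2):S^V\to S^V. \]
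After adding a complement of $V$, we see that the stable class of $u$ is given by
the same formula, where now $\ell_1,\ell_2:A_m\to\RP^\infty$ classify the two
tautological line bundles.

Let $s$ be the first Stiefel--Whitney class of the tautological bundle over
$P(V)$. Integration along the fibre sends $s^j$ to zero for $j<m-1$, and sends
$s^{m-1+i}$ to $w_i(-V)=x^i$ for $i\geq 0$. Consequently
\[ (\ell_1,\ell_2,p)_*[A_m]=\sum_{i,j\geq0,\ i+j\leq2}
\beta_{m-1+i}\times\beta_{m-1+j}\times\beta_{2-i-j}. \]
As $*$ is commutative, the images of the terms with $i\neq j$ cancel in pairs.
The remaining two terms give (3.1).
\end{proof}

\begin{lemma}\label{z3}
We have $\langle\epsilon_4,z_3\rangle=1$.
\end{lemma}
\begin{proof}
Regard $\nu$ as a map $S^3\to Q_0S^0$, and let $\nu_1,\nu_2$ be its pullbacks to
$S^3\times S^3$. In the stable cohomotopy ring $\pi^0(S^3\times S^3)$ we have
$\nu_1^2=\nu_2^2=0$, and so
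\[ 1+\nu_1+\nu_2=(1+\nu_1)(1+\nu_2)(1-\nu_1\nu_2). \]
The first two factors on the right come from $SO$. Thus the map
$S^3\times S^3\to G/O$ defined by $1+\nu_1+\nu_2$ is the collapse onto $S^6$
followed by $\nu^2$. By Lemma \ref{homotopy}(b) and the relative Hurewicz theorem,
$\epsilon_4$ is non-zero on it. In other words, $\epsilon_4$ takes the value $1$ on
the image of $h*h$, where $h=\nu_*[S^3]$.

The group $H_3(Q_0S^0)$ has basis $y_3$, $y_1*y_2$, $y_1*y_1*y_1$, $Q^2y_1$, and the
last three elements come from $\Omega^3_0S^3$ (\cite{clm}). Write
$h=\delta y_3+h'$ with $\delta\in\Z/2$ and $h'$ coming from $\Omega^3_0S^3$. Then
\[ h*h=\delta\,y_3*y_3+h'*h'. \]
The image of $h'*h'$ in $H_6(G/O)$ comes from $SF(3)\subset G(4)$, so $\epsilon_4$
vanishes on it. Hence $\delta\langle\epsilon_4,z_3\rangle=1$.
\end{proof}

\begin{proposition}\label{product}
Let $\xi$ be a vector bundle of rank $3$ over $A$, and let $g:A\to G/O$. On
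$A\times\RP^\infty$, the coefficient of $x^2$ in $d_4(g,\xi\oplus L)$ is
$d_3(g,\xi)$. In addition, $\langle\kappa^2,z_2\rangle=1$.
\end{proposition}
\begin{proof}
Whitney sum with $L$ gives a map of pairs
\[ \sigma:(Y_3,BO(3))\times\RP^\infty\to(Y_4,BO(4)), \]
and the underlying map $Y_3\times\RP^\infty\to Y_4$ commutes with the action of
$G/O$. By (2.1), the coefficient of $x^2$ in $\sigma^*c_4$ is $\lambda c_3$ for some
$\lambda\in\Z/2$. By (2.2), the coefficient of $x^2$ in $d_4(g,\xi\oplus L)$ is then
$\lambda\,d_3(g,\xi)$. For trivial $\xi$ this is $\lambda\,g^*\kappa^2$.

Apply Lemma \ref{vanish} to the self-equivalence over $A_3$. By (3.1),
\[ 0=\langle d_4(\bar u,\R^3\oplus p^*L),[A_3]\rangle
=\langle\epsilon_4,z_3\rangle+\lambda\langle\kappa^2,z_2\rangle. \]
Lemma \ref{z3} now gives $\lambda=1$ and $\langle\kappa^2,z_2\rangle=1$.
\end{proof}

\section{The counterexamples}
We need two results from surgery theory. First, the Wall group
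$L_4(\Z[\Z/2],w)$ for the non-trivial orientation character $w$ is $\Z/2$, detected
by the Arf invariant (\cite[Theorem 13A.1]{wall2}). Second, if a degree one normal
map to a closed smooth $4$-manifold has zero surgery obstruction, then its
connected sum with the identity of sufficiently many copies of $S^2\times S^2$ is
normally cobordant to a homotopy equivalence from a smooth manifold (\cite{cs1}).

\begin{lemma}\label{surgery}
For some $r\geq0$ there is a homotopy equivalence of closed smooth manifolds
\[ f:M'\to M=\RP^4\,\#\,\CP^2\,\#\,r(S^2\times S^2) \]
whose normal invariant $g$ has $g^*\kappa$ equal to the generator of
$H^2(\CP^2)\subset H^2(M)$.
\end{lemma}
\begin{proof}
Since $\pi_3(G/O)=0$, the generator of $\pi_2(G/O)$ extends to a map
$g_0:\CP^2\to G/O$. Represent $g_0$ by a degree one normal map to $\CP^2$, and form
its connected sum with the identity of $\RP^4$. The surgery obstruction of the sum
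is in the image of $L_4(\Z)\to L_4(\Z[\Z/2],w)$. This image is zero, because the
generator $E_8$ of $L_4(\Z)$ has Arf invariant zero. Stable surgery produces $f$,
and its normal invariant is the collapse $M\to\CP^2$ followed by $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $f:M'\to M$ from Lemma \ref{surgery}. Homotopy equivalent closed manifolds
have equal Stiefel--Whitney numbers. By Thom's theorem there is thus a compact
connected smooth $5$-manifold $Z$ with boundary $M'\sqcup M$. Put $X=Z_f$.

On $M$ we have $w_1\,g^*\kappa=0$, $Sq^1g^*\kappa=0$ and $g^*\kappa^2\neq0$. By Lemma
\ref{d3},
\[ \langle d_3(g,\nu_M),[M]\rangle=1. \tag{4.1}\]
Proposition \ref{glue} with $k=3$ proves (a).

The complex $X\times\RP^2$ is obtained from $Z\times\RP^2$ by means of
$f\times\mathrm{id}$, whose normal invariant is the pullback of $g$. By Whitney's
theorem $M$ immerses in $\R^7$, so $\nu_M$ is represented by a vector bundle $\xi$
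of rank $3$. The stable normal bundle of $\RP^2$ is $L$. Proposition
\ref{product} and (4.1) give
\[ \langle d_4(g,\xi\oplus L),[M\times\RP^2]\rangle
=\langle d_3(g,\xi),[M]\rangle=1. \]
Proposition \ref{glue} with $k=4$ proves (b).
\end{proof}

\section{The criterion in dimension five}
The class $e$ is the transgression of $\kappa$ in the fibration
$G/O\to BO\to BG$. We first find the relation it satisfies for $S^2$-fibrations.

\begin{lemma}\label{relation}
There are $a',b'\in\Z/2$ such that the class
\[ R=Sq^2e+a'w_2e+b'w_1Sq^1e+w_1^2e\in H^5(BG) \]
vanishes on $BG(3)$. This class is non-zero.
\end{lemma}
\begin{proof}
Let $E\to BG(3)$ be the $K(\Z/2,2)$-fibration classified by $e$. It is the first
stage of the Moore--Postnikov tower of $BO(3)\to BG(3)$. The next invariant, in
$H^4(E)$, restricts on the fibre to the $k$-invariant $\iota^2$ of $F_3$. Hence
$\iota^2$ is a permanent cycle in the Serre spectral sequence of $E$. Its
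transgression $Sq^2e$ must therefore lie in
$e\,H^2(BG(3))+(Sq^1e)\,H^1(BG(3))$. This gives a relation
\[ Sq^2e+a'w_2e+b'w_1Sq^1e+c'w_1^2e=0\quad\text{on }BG(3). \]

The mapping torus of the self-equivalence $u$ over $A_2$ is an $S^2$-fibration over
$A_2\times S^1$. It has $w_1=x$ and $w_2=0$, and its class $e$ is the product of
$\bar u^*\kappa$ with the generator of $H^1(S^1)$. Evaluating the relation by (3.1)
gives $\langle\kappa^2,z_2\rangle=c'\langle\kappa,z_1\rangle$, so $c'=1$ by Proposition
\ref{product}. Finally, the cohomology suspension of $R$ is the pullback of
$\kappa^2$ to $SG$. This is non-zero, since $z_2$ comes from $SG$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $i\geq2$ we have $\pi_iG(3)=\pi_iSO(3)\oplus\pi_{i+2}S^2$. The map $G(3)\to G$ is
an isomorphism on homotopy groups through degree $2$. In degree $3$ it is the map
$\Z\oplus\Z/2\to\Z/24$ sending the two generators to $2$ and $12$. Thus $G/G(3)$ is
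$2$-connected, with $\pi_3=\Z/2$ and $\pi_4=\Z$.

The class $w_4$ is non-zero on $BG$ and zero on $BG(3)$. It is therefore the first
Moore--Postnikov invariant of $BG(3)\to BG$. Let $B$ be its homotopy fibre. The
fundamental group acts trivially on $\pi_4(G/G(3))$, because this group is
rationally $\pi_3O(3)$ and $O(3)=SO(3)\times\{\pm1\}$. So the second invariant is
an untwisted class $\theta\in H^5(B;\Z)$. It has finite order, since the homotopy
groups of $B$ are finite. Its mod $2$ reduction spans the kernel of
$H^5(B)\to H^5(BG(3))$.

The kernel of $H^5(BG)\to H^5(B)$ is spanned by $w_1w_4$ and $Sq^1w_4$, and it
injects into $H^5(BO)$. As $R$ is non-zero and vanishes on $BO$, it remains non-zero
on $B$. By Lemma \ref{relation}, it is the reduction of $\theta$.

By Massey's relations, $w_4(\nu_Y)=0$. So $\nu_Y$ lifts to $B$, and $Y$ immerses in
$S^8$ exactly when $\theta$ vanishes for some lift. If $Y$ is orientable, then
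$H^5(Y;\Z)=\Z$; hence $\theta$ vanishes on $Y$, and so does $R$. If $Y$ is not
orientable, then $H^5(Y;\Z)\to H^5(Y)$ is an isomorphism. In either case
\[ Y\text{ immerses in }S^8\quad\Longleftrightarrow\quad R(\nu_Y)=0. \tag{5.1}\]

It remains to remove two terms from $R$. By the Wu formula,
$w_1Sq^1e=Sq^1Sq^1e=0$ on $Y$. To find $a'$, use the complex $X=Z_f$ of \S4. Its
Spivak fibration has a vector bundle reduction over $Z$, and the reductions at the
two ends differ by $g$. So $e(\nu_X)$ is the image of $g^*\kappa$ under the
Mayer--Vietoris coboundary $H^2(M)\to H^3(X)$. Since $w_2(\nu_M)$ restricts
non-trivially to $\CP^2$,
\[ \langle R(\nu_X),[X]\rangle
=\langle g^*\kappa^2+a'w_2(\nu_M)\,g^*\kappa,[M]\rangle=1+a'. \]
By Theorem A(a) and (5.1), this number is $1$. Thus $a'=0$, and (5.1) becomes (1.1).

We have already seen that the condition holds for orientable $Y$. For a
topological manifold we have $e=0$, because $TOP/O$ is $2$-connected.
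\end{proof}

\end{document}
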